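\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\s}{\subseteq}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sst}{^{\mathrm{ss}}}
\newcommand{\sll}{/\!\!/}
\newcommand{\slll}{/\!\!/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
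\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Singular hyperk\"ahler quotients from a Darboux chart]
{Stratification of singular hyperk\"ahler quotients from a single
Darboux chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayrand proved that singular hyperk\"ahler quotients are
complex-analytic Whitney stratified spaces, locally isomorphic to
linear complex-symplectic reductions. We give a short proof. The
normal form on which the theorem rests is read off from one Darboux
chart, which need only be equivariant for a compact stabiliser. We
also correct the construction of the real Poisson structure, and show
that the results on the quotient do not require the action to extend
to the complexified group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

When a compact group acts non-freely, a hyperk\"ahler quotient is a
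disjoint union of hyperk\"ahler manifolds, as shown by Dancer--Swann
\cite{DS}. Mayrand \cite{May} described how these manifolds are
assembled, obtaining counterparts of the theorems of Sjamaar--Lerman
\cite{SL} on symplectic reduction. His main tool is a holomorphic
version of the Marle--Guillemin--Sternberg normal form
\cite{GS,Marle}, whose algebraic version is due to Losev \cite{Los}.
Huebschmann \cite{Hue} later extended Mayrand's arguments to
holomorphic symplectic K\"ahler manifolds.

In \cite{May}, the normal form is obtained by comparing two
symplectic forms along an entire orbit of a reductive group. The
forms are first matched on the orbit, using a lemma of Losev, and
then deformed into each other by a holomorphic Darboux--Weinstein
theorem proved for the purpose. The aim of this paper is to show that
no such comparison is needed. There are two reasons.

First, an invariant symplectic form is determined by its moment map
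and by its restriction to a slice. Second, a slice on which these
data are standard is easy to find: take a Darboux chart at the point,
and in it the \emph{linear} subspace orthogonal to the orbit. This
subspace is coisotropic, and the moment map supplies the missing
coordinates on it.

The passage to the quotient also becomes shorter. We label a point by
two integers, the dimension and the number of components of its
stabiliser. The label is the same for a compact group and for its
complexification, so there are no orbit-type partitions to compare.
All the properties of the strata are then read in one product chart.
In particular, we do not use Sjamaar's comparison of the real and
complex stratifications \cite[Theorem 2.10]{Sja}. As in \cite{May},
we do use the Heinzner--Loose theorem and the holomorphic slice
theorem; neither involves the complex-symplectic form. No proof below
relies on a result of \cite{May}.

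\subsection{Statements of results}

Let $M$ be a hyperk\"ahler manifold with metric $\ip{\cdot,\cdot}$,
complex structures $\sI,\sJ,\sK$ and K\"ahler forms
$\omega_\sI=\ip{\sI\cdot,\cdot}$, $\omega_\sJ$, $\omega_\sK$. Let a
compact Lie group $K$ preserve this structure, with equivariant
moment map $\mu=(\mu_\sI,\mu_\sJ,\mu_\sK)$. Our sign convention is
$d\mu_\sI^x=i_{x^\#}\omega_\sI$ for $x\in\fk$. We call $(M,K,\mu)$ a
\defn{tri-Hamiltonian hyperk\"ahler manifold} and write
\[
\pi:\mu^{-1}(0)\longrightarrow X\coloneqq M\slll K=\mu^{-1}(0)/K.
\]
The \defn{pieces} of the \defn{orbit-type partition} of $X$ are the
connected components of the sets on which the conjugacy class of the
stabiliser is constant. The pieces of an open subset of $X$ are
defined in the same way, so two of them may lie in one piece of $X$.
Each piece is an open subset of a quotient by a free action, to which
\cite{HKLR} applies, and this gives the following.

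\begin{theorem}[Dancer--Swann \cite{DS}]\label{thm:DS}
Each piece $S$ is a manifold with a hyperk\"ahler structure
$(\sI_S,\sJ_S,\sK_S)$. If $L$ is the stabiliser of a point above $S$,
then $Z_S\coloneqq\{z\in\pi^{-1}(S):K_z=L\}$ is a submanifold of $M$,
the map $\pi:Z_S\to S$ is a surjective submersion, and the K\"ahler
forms of $S$ and of $M$ have the same pullbacks to $Z_S$.
\end{theorem}

Put $G=K_\C$, $\omega_\C=\omega_\sJ+i\omega_\sK$,
$\mu_\C=\mu_\sJ+i\mu_\sK$ and $\mu_\R=\mu_\sI$. The action is
\defn{$\sI$-integrable} if it extends to an $\sI$-holomorphic action
of $G$, and \defn{integrable} if this is so after rotating
$(\sI,\sJ,\sK)$. In the $\sI$-integrable case, $(M,\omega_\C,\mu_\C)$
is a \defn{complex-Hamiltonian $G$-manifold}: the holomorphic
symplectic form $\omega_\C$ is $G$-invariant and
$\mu_\C:M\to\g^*$ is an equivariant holomorphic moment map. Let
\[
M\sst=\{z\in M:\overline{G\cdot z}\cap\mu_\R^{-1}(0)\neq\emptyset\},
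\qquad \mu_\C^{-1}(0)\sst=\mu_\C^{-1}(0)\cap M\sst .
\]
A subset of a $G$-space is \defn{saturated} if it contains the orbit
closure of each of its points. To $p\in\mu^{-1}(0)$ we attach
\[
L=K_p,\quad H=G_p,\quad V=(\g\cdot p)^{\omega_\C}/(\g\cdot p),\quad
\Phi(v)(x)=\tfrac12\omega_V(xv,v)\quad(x\in\h),
\]
where $\g\cdot p=T_p(G\cdot p)$ and $\omega_V$ is the form induced by
$\omega_\C$. The next three statements are Theorems 1.2--1.4 of
\cite{May}.

\begin{theorem}\label{thm:top}
If the action is integrable, the orbit-type partition of $X$ is a
topological stratification.
\end{theorem}

\begin{theorem}\label{thm:nf}
If the action is $\sI$-integrable and $p\in\mu^{-1}(0)$, there is an
isomorphism of complex-Hamiltonian $G$-manifolds from a saturated
neighbourhood of $[1,0,0]$ in $G\times_H(\h^\circ\times V)$ onto a
saturated neighbourhood of $p$ in $M\sst$, sending $[1,0,0]$ to $p$.
\end{theorem}

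\begin{theorem}\label{thm:main}
Suppose that the action is $\sI$-integrable.
\begin{enumerate}
\item[(i)] \textbf{Complex-analytic structure.} The natural map
$X\to\mu_\C^{-1}(0)\sst\sll G$ is a homeomorphism, making $X$ a
complex space $(X,\cO_\sI)$. The orbit-type partition is a
complex-analytic Whitney stratification, and the complex structure
induced on a piece $S$ is $\sI_S$.
\item[(ii)] \textbf{Holomorphic Poisson structure.} Exactly one
Poisson bracket on $\cO_\sI$ restricts on every piece $S$ to the
bracket of $\omega_{\sJ_S}+i\omega_{\sK_S}$.
\item[(iii)] \textbf{Real Poisson structure.} There is a Poisson
algebra $C^\infty(X)$ of continuous real functions on $X$ for which
the inclusion of every piece $(S,\omega_{\sI_S})$ is smooth and
Poisson. It separates points, and every germ of a smooth function on
a piece is the restriction of one of its elements.
\item[(iv)] \textbf{Local model.} For $p\in\mu^{-1}(0)$, the group
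$H$ is reductive, and there is a biholomorphism from a neighbourhood
of $\pi(p)$ onto a neighbourhood of $0$ in the GIT quotient
$V_0\coloneqq\Phi^{-1}(0)\sll H$ which preserves pieces and
holomorphic Poisson brackets.
\end{enumerate}
\end{theorem}

\begin{remark}
The last sentence of (iii) is an addition. It excludes trivial
choices such as the constants, and ensures that the bracket
determines the forms $\omega_{\sI_S}$. Our algebra differs from the
one proposed in the arXiv version of \cite{May}, which is not always
closed under the bracket (Remark \ref{rem:counter}).
\end{remark}

We obtain (iii) by applying (i) and (ii) to $\sJ$, for which no
integrability is assumed. This is made possible by the following
extension.

\begin{theorem}\label{thm:general}
Let $(M,K,\mu)$ be any tri-Hamiltonian hyperk\"ahler manifold. Let
$\cO_\sI$ be the sheaf of functions on $X$ which locally descend from
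$K$-invariant $\sI$-holomorphic functions on invariant open subsets
of $M$. Then $(X,\cO_\sI)$ is a complex space, and Theorems
\ref{thm:top} and \ref{thm:main} hold, with the first sentence of
\textup{(i)} omitted, $H=L_\C$, and
$\g\cdot p=\fk\cdot p+\sI(\fk\cdot p)$.
\end{theorem}

Several ingredients are borrowed. The model in Theorem \ref{thm:nf}
is that of \cite{GS,Marle}. A slice followed by a Darboux theorem at
a point is used, \'etale-locally and formally, by
Bulois--Lehn--Lehn--Terpereau \cite[\S6]{BLLT} to describe algebraic
reductions. Extending a map and its inverse by orbit convexity is the
method of Heinzner \cite{Hei} and Sjamaar \cite{Sja}. The
two-integer label is implicit in \cite[Lemma 4.1]{May} and explicit
in Cao \cite[Lemma 3.1]{Cao}. The reduction of the Whitney conditions
to a point stratum follows \cite{SL,May}. Invariant potentials, which
we use in \S\ref{sec:general}, are a standard tool \cite{HHL,Sja};
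Heinzner--Stratmann \cite{HS} use them to treat K\"ahler quotients
without integrability.

\subsection{Organization of the paper}

The quoted results are collected in \S\ref{sec:prelim}. Theorem
\ref{thm:nf} is proved in \S\ref{sec:nf}, and Theorems \ref{thm:top}
and \ref{thm:main}(i), (ii), (iv) in \S\ref{sec:strat}. The last
section contains Theorems \ref{thm:general} and \ref{thm:main}(iii).

\section{Preliminaries}\label{sec:prelim}

Complex spaces are reduced, and groups may be disconnected. A
\defn{ball} in a representation is an open ball about $0$ for a
Hermitian norm invariant under the compact group in question.

\subsection{Stratified spaces}

Let $S,T$ be disjoint submanifolds of $\C^n$. Then $T$ is
\defn{regular} over $S$ if, whenever $y_k\in T$ and $x_k\in S$ tend
to $x\in S$ and $T_{y_k}T$ tends to a subspace $\tau$, this subspace
contains $T_xS$ and every limit of the lines $\R(y_k-x_k)$. A
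\defn{complex-analytic Whitney stratification} of a complex space is
a locally finite partition into locally closed complex submanifolds
such that each is regular over the others in local embeddings, and
such that the \defn{frontier condition} holds:
$S\cap\overline T\ne\emptyset$ implies $S\s\overline T$. We need two
classical facts.
\begin{enumerate}
\item[(W1)] A Whitney stratification is a \defn{topological
stratification}: locally it is the product of $\R^k$ with the cone on
a compact topologically stratified space \cite[Part I, \S1.4]{GM},
\cite{Mather}.
\item[(W2)] A connected complex submanifold of $\C^n\setminus\{0\}$
which is Zariski constructible is regular over $\{0\}$
\cite[Lemma 19.3]{Whi}.
\end{enumerate}

\subsection{K\"ahler quotients}

An \defn{analytic Hilbert quotient} of a complex $G$-space $Y$ is an
invariant, surjective, locally Stein map $\Pi:Y\to Y\sll G$ for which
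$\cO_{Y\sll G}=(\Pi_*\cO_Y)^G$. It is unique if it exists. Each fibre
contains one closed orbit, which lies in the closure of every other
orbit of the fibre. The following properties are standard
\cite{Hei,HMP}.
\begin{enumerate}
\item[(Q1)] If $A\s Y$ is saturated and open, or invariant, closed
and analytic, then $\Pi(A)$ is open, respectively closed and
analytic, and $\Pi(A)=A\sll G$.
\item[(Q2)] An invariant neighbourhood of a closed orbit contains a
saturated open one.
\item[(Q3)] Affine GIT quotients are analytic Hilbert quotients.
\end{enumerate}

\begin{theorem}\label{thm:HL}
Let $G=K_\C$ act holomorphically on a manifold $M$ with a
$K$-invariant K\"ahler form and moment map $\mu_\R$.
\begin{enumerate}
\item[(a)] \textup{(Heinzner--Loose \cite{HL}.)} The set $M\sst$ is
open, $M\sst\sll G$ exists, and $\mu_\R^{-1}(0)/K\to M\sst\sll G$ is
a homeomorphism. For $p\in\mu_\R^{-1}(0)$, the orbit $G\cdot p$ is
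closed in $M\sst$ and $G_p=(K_p)_\C$.
\item[(b)] \textup{(Holomorphic slice theorem \cite[\S2.7]{HL},
\cite[Theorems 1.12 and 1.21]{Sja}.)} For $p\in\mu_\R^{-1}(0)$ and
$H=G_p$, there are a ball $B_1$ in $T_pM/\g\cdot p$ and an
equivariant open holomorphic embedding $G\times_H(H\cdot B_1)\to M$
sending $[1,0]$ to $p$.
\end{enumerate}
\end{theorem}

A $K$-invariant set $A$ is \defn{orbit-convex} if
$\{t\in\R:e^{itx}a\in A\}$ is an interval for all $a\in A$ and
$x\in\fk$.

\begin{lemma}[{\cite{Hei}, \cite[Proposition 1.4]{Sja}}]\label{lem:ext}
Let $A$ be an orbit-convex open subset of a complex $G$-manifold.
Every $K$-equivariant holomorphic map from $A$ to a complex
$G$-manifold has a unique $G$-equivariant holomorphic extension to
$G\cdot A$.
\end{lemma}

Balls are orbit-convex, because $|e^{itx}w|^2$ is convex in $t$. So
let $H=L_\C\s G$ and let $B$ be a ball in an $H$-module. By the lemma
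for $(L,H)$, any $L$-equivariant holomorphic map $\sigma$ from $B$ to
a complex $G$-manifold $Y$ extends to a $G$-equivariant holomorphic
map
\begin{equation}\label{eq:ext}
G\times_H(H\cdot B)\longrightarrow Y,\qquad
[g,w]\longmapsto g\cdot\sigma(w)\quad(w\in B).
\end{equation}

\subsection{Hyperk\"ahler quotients}\label{sec:hk}

The \defn{size} of a compact Lie group, or of a complex algebraic
group, is the pair formed by its dimension (real or complex,
respectively) and its number of components. Complexification
preserves size, and a proper closed subgroup never has the size of
the whole group. For $z\in\mu^{-1}(0)$, let $s(\pi(z))$ be the size
of $K_z$.

\begin{lemma}\label{lem:size}
The pieces of an open subset of $X$ are the connected components of
the level sets of $s$ in it.
\end{lemma}

\begin{proof}
By the slice theorem for compact groups, the stabilisers near
$K\cdot z$ are conjugate to subgroups of $K_z$. Those of the same
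size as $K_z$ are therefore conjugate to $K_z$. Thus the conjugacy
class is locally constant on each level set of $s$.
\end{proof}

In the integrable case, the $G$-conjugacy class of $G_z=(K_z)_\C$ is
determined by the $K$-conjugacy class of $K_z$ and determines
$s(\pi(z))$. Hence it defines the same pieces.

Now let $L$ act linearly on a flat quaternionic Hermitian space $V$,
with the quadratic moment map, and let $H=L_\C$. A shortest vector in
an $H$-orbit closure is a zero of the real moment map, so
$V\sst=V$. By Theorem \ref{thm:HL}(a), (Q1) and (Q3), we get
$V\slll L=\Phi^{-1}(0)\sll H=V_0$. If $H\cdot v$ is closed, then
$s([v])$ is the size of $H_v$. By Luna \cite[\S III.2]{Luna}, the
conjugacy class of $H_v$ divides $V\sll H$ into finitely many Zariski
locally closed sets. Consequently, \emph{$V_0$ has finitely many
pieces, and they are constructible}.

\section{A local normal form}\label{sec:nf}

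In this section and the next, the action is $\sI$-integrable and
$p\in\mu^{-1}(0)$ is fixed. By Theorem \ref{thm:HL}(a), $H=L_\C$ is
reductive.

\subsection{The local model}

Choose an $H$-invariant complement $\m$ of $\h$ in $\g$. Then
$\g^*=\h^\circ\oplus\m^\circ$, and we identify $\h^*$ with
$\m^\circ$. Trivialise $T^*G=G\times\g^*$ by left translations, and
let $H$ act on $T^*G\times V$ by right translations on $G$ and
linearly on $V$. The action is free and proper, with moment map
$(g,\zeta,v)\mapsto\Phi(v)-\zeta|_\h$. The reduced space is the
affine variety
\[
E=G\times_H(\h^\circ\times V),
\]
in which $[g,\xi,v]$ is the class of $(g,\xi+\Phi(v),v)$. Let
$\omega_E$ be its symplectic form. The left action of $G$ has moment
map $\kappa[g,\xi,v]=\Ad_g^*(\xi+\Phi(v))$. Since the cotangent fibre
$T_1^*G$ is Lagrangian, the map $j(\xi,v)=[1,\xi,v]$ satisfies
\begin{equation}\label{eq:model}
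j^*\omega_E=\pr_V^*\omega_V,\qquad \kappa(j(\xi,v))=\xi+\Phi(v).
\end{equation}

\subsection{A slice in a Darboux chart}

We look for a map into $M$ with the same two properties. The
following lemma is classical; we recall Moser's argument.

\begin{lemma}\label{lem:darboux}
There is an $L$-equivariant holomorphic chart $(M,p)\to(T_pM,0)$,
with derivative the identity, in which $\omega_\C$ is constant.
\end{lemma}

\begin{proof}
Averaging over $L$ makes any chart with derivative the identity
equivariant. In such a chart, let $\omega_0$ be the value of
$\omega_\C$ at $0$. Radial integration gives an invariant holomorphic
$1$-form $\alpha=O(|z|^2)$ with $d\alpha=\omega_\C-\omega_0$. The
forms $\omega_t=\omega_0+t\,d\alpha$, $0\le t\le1$, are
non-degenerate near $0$. Define $Y_t$ by $i_{Y_t}\omega_t=-\alpha$.
As $Y_t=O(|z|^2)$, its flow $\phi_t$ exists near $0$ up to time $1$
and is tangent to the identity. It is holomorphic and equivariant,
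and $\frac{d}{dt}\phi_t^*\omega_t=0$. Hence
$\phi_1^*\omega_\C=\omega_0$.
\end{proof}

\begin{proposition}\label{prop:slice}
There are a ball $B\s\h^\circ\times V$ and an $L$-equivariant
holomorphic map $\sigma:B\to M$ such that $\sigma(0)=p$, the map
$d\sigma_0$ is an isomorphism onto a complement of $\g\cdot p$, and
\begin{equation}\label{eq:slice}
\sigma^*\omega_\C=\pr_V^*\omega_V,\qquad
\mu_\C(\sigma(\xi,v))=\xi+\Phi(v).
\end{equation}
\end{proposition}

\begin{proof}
For an $\sI$-complex subspace $A\s T_pM$ we have
$A^{\omega_\C}=(\sJ A)^\perp$. The subspace $C=\g\cdot p$ is
isotropic, since $\mu_\C$ vanishes on $G\cdot p$. Thus
$C\perp\sJ C$. The orthogonal complement of $C\oplus\sJ C$ is a
quaternionic $L$-submodule which complements $C$ in
$C^{\omega_\C}=(\sJ C)^\perp$, and we identify it with $V$:
\[
T_pM=C\oplus\sJ C\oplus V.
\]
Put $W=C^\perp=\sJ C\oplus V$. Then $W=(\sJ C)^{\omega_\C}$, so the
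restriction of $\omega_\C(p)$ to $W$ is $\pr_V^*\omega_V$.

Work in the chart of Lemma \ref{lem:darboux}, where $W$ becomes a
submanifold on which $\omega_\C$ restricts to $\pr_V^*\omega_V$. The
algebra $\h$ acts linearly in this chart. So for $x\in\h$ we have
$\mu_\C^x(w)=\frac12\omega_\C(xw,w)$, both sides having the same
differential and vanishing at $0$. For $w\in W$, this says that the
$\h^*$-component of $\mu_\C(w)$ is $\Phi(\pr_Vw)$.

Let $\nu$ be the $\h^\circ$-component of $\mu_\C$. Its derivative at
$0$ is given by $d\nu_0(w)(x)=\omega_\C(x^\#_p,w)$ for $x\in\m$. The
kernel is $C^{\omega_\C}=C\oplus V$, so $d\nu_0$ maps $\sJ C$
isomorphically onto $\h^\circ$. Therefore the $L$-equivariant map
$(\nu,\pr_V):W\to\h^\circ\times V$ is a biholomorphism near $0$. Take
$\sigma$ to be its inverse.
\end{proof}

\subsection{Proof of the normal form}

\begin{proof}[Proof of Theorem \ref{thm:nf}]
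Let $E_B=G\times_H(H\cdot B)\s E$ and $o=[1,0,0]$. By \eqref{eq:ext},
$\sigma$ extends to an equivariant map $F:E_B\to M$ with
$F\circ j=\sigma$ on $B$.

\emph{$F$ preserves the complex-Hamiltonian structures.} The
equivariant maps $\mu_\C\circ F$ and $\kappa$ agree on $j(B)$ by
\eqref{eq:model} and \eqref{eq:slice}, hence everywhere. The
invariant form $\beta=F^*\omega_\C-\omega_E$ then satisfies
\[
i_{x^\#}\beta=d(\mu_\C^x\circ F-\kappa^x)=0\quad(x\in\g),\qquad
j^*\beta=0 .
\]
At a point of $j(B)$, the tangent spaces of the orbit and of $j(B)$
span that of $E$. So $\beta$ vanishes at these points, and by
invariance $\beta=0$.

\emph{$F$ is invertible near $G\cdot o$.} Since $dF_o$ is bijective,
$F$ has an $L$-equivariant local inverse near $p$. Use Theorem
\ref{thm:HL}(b) to identify a neighbourhood $U$ of $p$ with
$G\times_H(H\cdot B_1)$, taking $B_1$ so small that $U\s M\sst$ and
the local inverse is defined on $B_1$. By \eqref{eq:ext}, its
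restriction to $B_1$ extends to an equivariant map $F':U\to E_B$.
The map $F\circ F'$ is equivariant and is the identity on $B_1$, so
it is the identity on $U$. Thus $F'$ is an injective holomorphic map
between manifolds of equal dimension, that is, an open embedding, and
$F$ inverts it.

Finally, $G\cdot o$ is closed in $E$ and $G\cdot p$ is closed in
$M\sst$. By (Q2), choose a neighbourhood $U_1\s F'(U)$ of $o$
saturated in $E$, and then a neighbourhood $U_2\s F(U_1)$ of $p$
saturated in $M\sst$. The set $F'(U_2)$ is saturated in $U_1$, hence
in $E$, and $F:F'(U_2)\to U_2$ is the required isomorphism.
\end{proof}

\section{Stratification of the quotient}\label{sec:strat}

From now on, $F$ denotes the isomorphism of Theorem \ref{thm:nf}. Let
$q=\pi(p)$ and let $S$ be the piece containing $q$.

\subsection{Complex-analytic structure and local model}
\label{sec:chart}

The set $\mu_\C^{-1}(0)\sst$ is closed, invariant and analytic in
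$M\sst$. So it meets a fibre of $M\sst\to M\sst\sll G$ exactly when
it contains the closed orbit of that fibre. By (Q1), the
homeomorphism of Theorem \ref{thm:HL}(a) therefore restricts to
$X\cong\mu_\C^{-1}(0)\sst\sll G$. This defines $\cO_\sI$.

In the model, $\kappa^{-1}(0)=G\times_H\Phi^{-1}(0)$, whose quotient
by $G$ is $V_0$. By (Q1) and (Q3), $F^{-1}$ induces a biholomorphism
$\psi$ from a neighbourhood $\cU$ of $q$ onto a neighbourhood of $0$
in $V_0$:
\begin{equation}\label{eq:psi}
\psi(\pi(z))=[v]\qquad\text{if } z=F[g,0,v]\in\mu^{-1}(0).
\end{equation}
For such $z$, the orbit $G\cdot z$ is closed in $M\sst$. Since the
domain of $F$ is saturated, $H\cdot v$ is closed in $V$. Moreover
$(K_z)_\C=G_z=gH_vg^{-1}$. Hence $\psi$ preserves $s$, and by Lemma
\ref{lem:size} \emph{it preserves pieces}.

Write $V=V^H\oplus V'$, an orthogonal sum of quaternionic
$L$-modules. Then $V_0=V^H\times V_0'$ with $V_0'=V'\slll L$. The
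function $s$ depends only on the second factor. On $V_0'$ it takes
the value $s(q)$ only at $0$, because $H$ fixes no other vector of
$V'$. Embed $V_0'$ as a closed subvariety of some $\C^n$, with $0$ at
the origin, and shrink $\cU$ so that
\[
\psi:\cU\xrightarrow{\ \sim\ }D\times N,
\]
where $D$ is a ball in $V^H$ and $N$ is the intersection of $V_0'$
with a ball in $\C^n$. By \S\ref{sec:hk}, the level sets of $s$ in
$N$ are semialgebraic and finite in number. They thus have finitely
many components in all, say $N_0=\{0\},N_1,\dots,N_r$. Identifying
$\cU$ with $D\times N$, Lemma \ref{lem:size} gives
\begin{equation}\label{eq:product}
\begin{gathered}
\text{the pieces of $\cU$ are $D\times N_0,\dots,D\times N_r$,}\\
S\cap\cU=D\times\{0\}.
\end{gathered}
\end{equation}
As $q$ is arbitrary, the orbit-type partition is locally finite and
its pieces are locally closed complex submanifolds.

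\subsection{The frontier and Whitney conditions}

\begin{proposition}\label{prop:whitney}
The orbit-type partition of $X$ is a complex-analytic Whitney
stratification.
\end{proposition}

\begin{proof}
Let $T\ne S$ be a piece with $q\in\overline T$. By
\eqref{eq:product}, $T\cap\cU=D\times T'$, where $T'$ is a union of
some of $N_1,\dots,N_r$. Then $0\in\overline{T'}$, so $\overline T$
contains $D\times\{0\}=S\cap\cU$. Hence $S\cap\overline T$ is open as
well as closed in the connected set $S$, which proves the frontier
condition.

For regularity at $q$, let $(a_k,y_k)\in T$ and $(b_k,0)\in S$ tend
to $q$, and suppose that the tangent spaces of $T$ at $(a_k,y_k)$
converge. Passing to a subsequence, all the $y_k$ lie in one $N_i$
with $i\geq1$. The limit is then $V^H\times\tau$, where
$\tau=\lim T_{y_k}N_i$, and it contains $T_qS=V^H\times0$. Now $N_i$
is open in a piece of $V_0'$. That piece is constructible by
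\S\ref{sec:hk}, and is a complex submanifold by \S\ref{sec:chart}
applied to $V'$. By (W2), every limit of the lines $\R y_k$ lies in
$\tau$. So every limit of the lines $\R(a_k-b_k,y_k)$ lies in
$V^H\times\tau$.
\end{proof}

With (W1), this proves Theorem \ref{thm:top}.

\subsection{Compatibility with the hyperk\"ahler structures}

Put $\omega_S=\omega_{\sJ_S}+i\omega_{\sK_S}$.

\begin{proposition}\label{prop:forms}
The map $\psi:S\cap\cU\to D$ is a biholomorphism for $\sI_S$, and it
pulls $\omega_V$ back to $\omega_S$.
\end{proposition}

\begin{proof}
Let $Z=Z_S\cap\pi^{-1}(\cU)$, with $Z_S$ as in Theorem \ref{thm:DS}.
If $z=F[g,0,v]\in Z$, then $H_v$ has the size of $H$, so $v\in V^H$.
Thus $F^{-1}$ maps $Z$ into the submanifold $R=G/H\times V^H$ of $E$,
and $\psi\circ\pi=\pr_{V^H}\circ F^{-1}$ on $Z$ by \eqref{eq:psi}.
This shows that $\psi|_S$ is smooth. Now $R$ is the image of
$G\times\{0\}\times V^H\s T^*G\times V$, and the zero section of
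$T^*G$ is Lagrangian. So $\omega_E|_R=\pr_{V^H}^*\omega_V$, and on
$Z$ we get
\[
\pi^*\psi^*\omega_V=\omega_\C|_Z=\pi^*\omega_S .
\]
Hence $\psi^*\omega_V=\omega_S$. In particular $\psi|_S$ is an
immersion, and being a homeomorphism onto $D$ it is a diffeomorphism.
It is holomorphic because a holomorphic symplectic form determines
its complex structure, through
$\omega_S(\sI_Su,\cdot)=i\,\omega_S(u,\cdot)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}(i).

\subsection{Holomorphic Poisson structure}

Sections of $\cO_\sI$ are locally induced by $G$-invariant
holomorphic functions on open subsets of $M$. If $f_1,f_2$ are two
such functions, then $\{f_1,f_2\}$ is invariant. The local
Hamiltonian flow of $f_2$ preserves $\mu_\C$, so if $f_1$ vanishes on
$\mu_\C^{-1}(0)$, then so does $\{f_1,f_2\}$. The bracket therefore
descends to $\cO_\sI$. The same construction gives the bracket of
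$V_0$.

\begin{proposition}\label{prop:poisson}
The map $\psi$ and the inclusion $(S,\omega_S)\to X$ are Poisson.
\end{proposition}

\begin{proof}
Let $f$ be an $H$-invariant holomorphic function on an invariant open
subset of $V$. Viewed on $T^*G\times V$, it induces the $G$-invariant
function $\tilde f[g,\xi,v]=f(v)$ on the reduction $E$. Reduction
preserves brackets of invariant functions, so
$\{\tilde f_1,\tilde f_2\}=\{f_1,f_2\}^\sim$. Since $F$ is
symplectic, $\psi$ is Poisson.

At a point of $V^H$, the differential of $f$ is $H$-invariant, so it
vanishes on the symplectic complement $V'$ of $V^H$. Thus
$\{f_1,f_2\}|_{V^H}=\{f_1|_{V^H},f_2|_{V^H}\}$, and the second claim
follows from Proposition \ref{prop:forms}.
\end{proof}

The pieces cover $X$, so a bracket is determined by its restrictions
to them. Parts (ii) and (iv) of Theorem \ref{thm:main} are now
proved.

\section{Non-integrable actions and the real Poisson structure}
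\label{sec:general}

\subsection{Removing integrability}

Let $(M,K,\mu)$ be arbitrary, and regard $M$ as a complex manifold
through $\sI$. Besides basic Stein theory \cite[Ch.~V]{Hor}, we use
Heinzner's complexification theorem \cite[\S6.6]{Hei}: \emph{a Stein
$K$-manifold $\Omega$ embeds equivariantly as an orbit-convex Runge
open subset of a Stein $G$-manifold $\tilde M=G\cdot\Omega$.}

\begin{proposition}\label{prop:local}
Each $p\in\mu^{-1}(0)$ has a $K$-invariant neighbourhood $M_0$ which
is an open $K$-submanifold of a complex-Hamiltonian $G$-manifold
$\tilde M$ carrying a $K$-invariant K\"ahler form with a moment map.
On $M_0$, these structures restrict to $(\omega_\C,\mu_\C)$ and
$(\omega_\sI,\mu_\R)$.
\end{proposition}

\begin{proof}
The orbit $K\cdot p$ is $\omega_\sI$-isotropic, hence totally real,
so the squared distance $\delta$ to it is strictly plurisubharmonic
nearby. For small $\varepsilon$, the tubular neighbourhood
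$\Omega=\{\delta<\varepsilon\}$ has the strictly plurisubharmonic
exhaustion $1/(\varepsilon-\delta)$. Thus $\Omega$ is Stein and
$K\cdot p$ is holomorphically convex in it \cite[Theorem
5.2.10]{Hor}. Let $\tilde M$ be its complexification. By Lemma
\ref{lem:ext}, the maps $\mu_\C:\Omega\to\g^*$ and
$\omega_\C:\Omega\to\Lambda^2T^*\tilde M$ extend $G$-equivariantly.
The extensions form a complex-Hamiltonian structure, since they do so
on every translate of $\Omega$.

As $K\cdot p$ is isotropic, radial integration in $\Omega$ gives an
invariant primitive $\alpha$ of $\omega_\sI$ vanishing along
$K\cdot p$. Then $\mu_\R^x=-\alpha(x^\#)$, because both sides have
the same differential and vanish on $K\cdot p$. Solve
$\bar\partial u=\alpha^{0,1}$ on $\Omega$, average $u$ over $K$, and
put $\rho=\im u$. With $d^c=i(\bar\partial-\partial)$ we have
$\alpha=d\re u+d^c\rho$, so
\begin{equation}\label{eq:potential}
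\omega_\sI=dd^c\rho,\qquad \mu_\R^x=-d^c\rho(x^\#).
\end{equation}

Since $\Omega$ is Stein and Runge, $K\cdot p$ is holomorphically
convex in $\tilde M$. So $\tilde M$ has a smooth strictly
plurisubharmonic exhaustion $\tau$ which is negative on $K\cdot p$
and positive outside $\Omega$ \cite[Theorem 5.1.6]{Hor}. We average
it over $K$. Choose an invariant cut-off $\chi$ with compact support
in $\Omega$ and equal to $1$ on an open set $O\supseteq\{\tau\le0\}$.
Choose a smooth convex function $\theta$ which vanishes on
$(-\infty,0]$ and has $\theta'>0$ on $(0,\infty)$, and set
\[
\tilde\rho=\chi\rho+c\,\theta(\tau),\qquad c>0 .
\]
The function $\theta(\tau)$ is plurisubharmonic, and strictly so
where $\tau>0$. Hence $\tilde\rho$ is strictly plurisubharmonic on
$O$ and off the support of $\chi$. For large $c$, it is so on the
remaining compact set too. Formula \eqref{eq:potential} with
$\tilde\rho$ in place of $\rho$ defines the required K\"ahler form
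and moment map, and we take $M_0=\{\tau<0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, except for
\textup{(iii)}]
In \S\S\ref{sec:nf}--\ref{sec:strat}, the hyperk\"ahler condition was
used only in $T_pM$ and, through Theorem \ref{thm:DS}, above an
arbitrarily small neighbourhood of $q$. Otherwise we used only the
structures provided by Proposition \ref{prop:local}. So we may
construct $F$ and $\psi$ for $\tilde M$, taking $\cU$ inside
$M_0\slll K$, which is open in the quotients of both $M$ and
$\tilde M$.

We check that the resulting structure sheaf on $\cU$ is the sheaf in
the statement. Its sections are locally induced by $G$-invariant,
hence $K$-invariant, holomorphic functions. Conversely, let $f$ be
$K$-invariant and holomorphic near $K\cdot p$. By \eqref{eq:ext} and
Theorem \ref{thm:nf}, the germ of $f\circ\sigma$ extends to a
$G$-invariant holomorphic function on a saturated neighbourhood of
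$p$ in $\tilde M\sst$. This function and $f$ are annihilated by $\g$
and agree on a transversal to the orbit. So they agree near $p$, and
hence near $K\cdot p$. The same argument applies at every point above
$\cU$.

Thus $(X,\cO_\sI)$ is a complex space with charts $\psi$ satisfying
\eqref{eq:product} and Proposition \ref{prop:forms}. The proof of
Proposition \ref{prop:whitney} uses only these charts. The local
brackets of Proposition \ref{prop:poisson} agree on overlaps, since
they agree on the pieces.
\end{proof}

\subsection{Real Poisson structure}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(iii)}, with or
without integrability]
Apply what has just been proved to the frame $(\sJ,\sK,\sI)$. We get
a complex space $(X,\cO_\sJ)$ whose complex submanifolds include the
pieces $(S,\sJ_S)$, and a bracket $\{\cdot,\cdot\}'$ on $\cO_\sJ$
restricting to that of $\eta_S=\omega_{\sK_S}+i\omega_{\sI_S}$.

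Let $C^\infty(X)$ consist of the real functions which are locally of
the form $\chi(f_1,\dots,f_n)$, with $f_k$ sections of $\cO_\sJ$ and
$\chi$ smooth on $\C^n$. These are the functions which extend
smoothly in local embeddings of $(X,\cO_\sJ)$. Using cut-off
functions in such embeddings, we see that they separate points and
realise every smooth germ on a piece.

Define a bracket piece by piece using $\omega_{\sI_S}$. Since
$\omega_{\sI_S}=(\eta_S-\bar\eta_S)/2i$, holomorphic functions for
$\sJ_S$ satisfy $\{f_k,f_l\}=2i\{f_k,f_l\}'$ and
$\{f_k,\bar f_l\}=0$. With $f=(f_1,\dots,f_n)$, the chain rule gives,
on every piece,
\[
\{\chi_1(f),\chi_2(f)\}=-4\im\sum_{k,l}
\frac{\partial\chi_1}{\partial z_k}(f)\,
\frac{\partial\chi_2}{\partial z_l}(f)\,\{f_k,f_l\}' .
\]
The right-hand side is locally in $C^\infty(X)$, because
$\{f_k,f_l\}'$ is a section of $\cO_\sJ$. So $C^\infty(X)$ is closed
under the bracket. The Leibniz and Jacobi identities hold since they
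hold on each piece.
\end{proof}

\begin{remark}\label{rem:counter}
The arXiv version of \cite{May} uses instead the functions descending
from $C^\infty(M)^K$, and restricts the bracket from
$\mu_\R^{-1}(0)/K$. But a symplectic submanifold need not be a
Poisson submanifold, and this algebra can fail to be closed.

Let $K=U(1)$ act on $\C^3\times\C^3$ with weights $(1,-1)$, so that
$\mu^{-1}(0)=\{|z|=|w|,\ \sum z_kw_k=0\}$. Let
$f_1+if_2=z_1\bar z_2$. On the open piece, the bracket of $f_1$ and
$f_2$ is, up to sign, $b=\omega_\sI(P\nabla f_1,P\nabla f_2)$, where
$P$ is the orthogonal projection with kernel
$\C(z,-w)\oplus\C(\bar w,\bar z)$. Here $\nabla f_1=(z_2,z_1,0;0)$
and $\nabla f_2=(iz_2,-iz_1,0;0)$, so the values $b_{kl}=b(e_k,e_l)$
are
\[
b_{12}=-\tfrac12,\quad b_{23}=1,\quad b_{31}=0,\qquad
b_{21}=\tfrac12,\quad b_{32}=0,\quad b_{13}=-1 .
\]
The function $b$ is homogeneous of degree $2$ and even in $w$. If it
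were the restriction of a smooth function, Taylor's formula would
make it the restriction of a sum $Q_1(z)+Q_2(w)$ of quadratic forms.
This would force $b_{12}+b_{23}+b_{31}=b_{21}+b_{32}+b_{13}$, which
is false.

We do not claim that the complexification of our algebra contains the
$\sI$-holomorphic functions, as the notion of stratified K\"ahler
space mentioned in a remark of \cite{May} would require.
\end{remark}

\end{document}
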